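\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Relic Neutrino Asymmetries Beyond 3/8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine how large a relic neutrino asymmetry can be generated by oscillations into $N$ sterile flavours. The Quantum Kinetic Equations impose a ceiling that is independent of the Hamiltonian and equals $3/8$ for $N=1$. In a specified limit of small mixing and fast repopulation, I prove that the same equations amplify a vanishing seed to a final value above $0.51$ for $N=2$ and above $1$ for $N=6$. The generated asymmetry and the ceiling both grow as $(\ln N)^3/[12\zeta(3)]$. Consequences for sterile neutrino production and for primordial Helium are noted.
\end{abstract}

Active-sterile oscillations in the early universe can turn a tiny neutrino asymmetry,
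\begin{equation}
L_\alpha\equiv\frac{n_{\nu_\alpha}-n_{\bar\nu_\alpha}}{n_\gamma},
\end{equation}
into a large one when the mixing is small and the mostly sterile state is the lighter one \cite{FTV}. The review \cite{V} puts the largest final value at about $3/8$. I will show that $3/8$ is an exact ceiling for one sterile flavour, that two sterile flavours can exceed it, and that with $N$ of them the largest asymmetry allowed by the kinetic equations is
\begin{equation}
L_{\max}=[1+o(1)]\,\frac{(\ln N)^3}{12\zeta(3)},\qquad N\to\infty .
\label{law}
\end{equation}
As in Ref.~\cite{V}, the background plasma is a heat bath. I take its temperature $T$ to fall inversely with the scale factor.

One reason to revisit the subject is that the value $3/8$ rests on an assumed history. Foot and Volkas \cite{FV2} obtained it by letting an MSW resonance sweep once through the antineutrino spectrum and convert everything in its path. Including repopulation, they found $0.23$--$0.35$ numerically. Buras and Semikoz \cite{BS} computed the maximum asymmetry at each temperature from the same picture. Multi-flavour schemes with several resonances, notably the mirror model \cite{FV3}, have been integrated case by case. These calculations do not bound what repeated crossings, sign changes and refilling from the plasma could achieve together.

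A second reason is that the growth itself has been established by adiabatic and semi-analytic approximations \cite{FV1,BVW,D} and by numerical integration \cite{FV2,HHT}. I know of no proof that follows the non-linear evolution from the seed to saturation. One is given below. In it, complete conversion and the one-way motion of the resonances are derived from the equations.

Let $x=p/T$ and define
\begin{equation}
f(x)=\frac1{e^x+1},\qquad \av{F}=\frac1{4\zeta(3)}\int_0^\infty F\,x^2dx ,
\end{equation}
so that $\av f=3/8$. A thermal flavour with chemical potential $\xi T$ has asymmetry
\begin{equation}
\ell(\xi)=\av{f(x-\xi)-f(x+\xi)}=\frac{\pi^2\xi+\xi^3}{12\zeta(3)} .
\end{equation}
The neutrinos and antineutrinos are described by flavour matrices of occupation numbers, $0\le\rho,\bar\rho\le1$, obeying the Quantum Kinetic Equations (QKEs) \cite{QKE}
\begin{equation}
\dot\rho=-i[H,\rho]+\mathcal C,\qquad
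\dot{\bar\rho}=-i[\bar H,\bar\rho]+\bar{\mathcal C}.
\label{qke}
\end{equation}
The decoherence and repopulation terms of Ref.~\cite{V} can be written as
\begin{equation}
\mathcal C=\tfrac12\sum_\alpha\Gamma_\alpha\{P_\alpha,f(x-\xi_\alpha)-\rho\},\qquad
\bar{\mathcal C}=\tfrac12\sum_\alpha\Gamma_\alpha\{P_\alpha,f(x+\xi_\alpha)-\bar\rho\},
\label{relax}
\end{equation}
where $P_\alpha$ projects onto an active flavour and $\Gamma_\alpha(x,t)\ge0$. The chemical potential $\xi_\alpha(t)$ is fixed by the requirement that collisions conserve lepton number, $\av{\mathcal C_{\alpha\alpha}-\bar{\mathcal C}_{\alpha\alpha}}=0$.

For the ceiling, one may use in place of Eq.~(\ref{relax}) the Pauli-blocked collision integrals for scattering off, and pair annihilation into, a thermal background. What is neglected in either case is the departure of the collision partners from thermal form, which matters for neutrino-neutrino collisions.

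\medskip
\noindent\textbf{Theorem 1.} \textit{Take any number of active flavours, initially thermal with $|\xi_\alpha|\le\eta$, and $N$ initially empty sterile flavours. Let $H$ and $\bar H$ be Hermitian, with any dependence on momentum, time and the state. Then at all times}
\begin{equation}
\sum_\alpha\,[\,\pm L_\alpha-\ell(\eta)\,]_+\le N\av{f(x+\eta)},
\label{ceil}
\end{equation}
\textit{where $[\ ]_+$ is the positive part and the sign is common to all terms. For negligible initial asymmetries,}
\begin{equation}
|L_\alpha|\le U_N\equiv\min_{\eta\ge0}\big[\ell(\eta)+N\av{f(x+\eta)}\big]\le\tfrac38N .
\label{UN}
\end{equation}

\medskip
The proof adapts to flavour matrices the $L^1$ contraction known for the scalar Boltzmann equation with Pauli blocking \cite{MP}. Related monotones occur in thermomajorization \cite{LK}. Define
\begin{equation}
\Phi=\av{\tr[\rho-f(x-\eta)]_++\tr[f(x+\eta)-\bar\rho]_+}.
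\end{equation}
Give every eigenstate a \emph{level} $\mu$ by writing its eigenvalue as $r=f(x-\mu)$ for neutrinos and $\bar r=f(x+\mu)$ for antineutrinos. Call the state \emph{high} if $\mu>\eta$ and \emph{low} otherwise. For Hermitian $X$,
\begin{equation}
\tr X_+=\max_{0\le Q\le1}\tr QX ,
\label{var}
\end{equation}
and the maximum is attained by the projector $\Pi$ onto the positive eigenvalues. Hence $d\tr X_+/dt=\tr\Pi\dot X$ at almost all times. Since $\Pi$ commutes with the density matrix, the Hamiltonians drop out. Thus $\dot\Phi$ is the rate at which collisions deliver lepton number to the high states.

In Eq.~(\ref{relax}), the term for flavour $\alpha$ delivers lepton number to an eigenstate $v$ at the rate $\Gamma_\alpha|v_\alpha|^2[f(x-\xi_\alpha)-r]$ or $\Gamma_\alpha|v_\alpha|^2[\bar r-f(x+\xi_\alpha)]$. Both have the sign of $\xi_\alpha-\mu$, and their total over all states is zero. If $\xi_\alpha\le\eta$, no high state gains. If $\xi_\alpha>\eta$, no low state loses, so the high states together cannot gain.

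For the collision integrals, take expectation values in the eigenstates. By detailed balance, scattering from $(x,r)$ to $(x',r')$ and annihilation of $(x,r)$ with $(x',\bar r')$ have the net rates
\begin{equation}
W\big[e^xr(1-r')-e^{x'}r'(1-r)\big],\qquad
W\big[e^{x+x'}r\bar r'-(1-r)(1-\bar r')\big].
\end{equation}
In each case $W\ge0$ contains the squared amplitude between the two eigenstates. Both rates have the sign of $\mu-\mu'$, and antineutrino scattering is the charge conjugate of the first. Lepton number therefore always flows from the higher level to the lower.

So $\dot\Phi\le0$ for either form of the collision term. Initially only the sterile antineutrino states contribute, which gives
\begin{equation}
\Phi\le N\av{f(x+\eta)}.
\label{Phi}
\end{equation}
Choose $Q$ in Eq.~(\ref{var}) to project onto the flavours with $L_\alpha>\ell(\eta)$. This gives Eq.~(\ref{ceil}) with the upper sign, and charge conjugation gives the lower sign. $\square$

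\medskip
The value $U_1=3/8$ cannot be lowered, since complete conversion of $\bar\nu_\alpha$ without collisions attains it. For $N>1$ it remains to see how much of the ceiling the actual Hamiltonian reaches.

Consider one active flavour, with asymmetry $L$ and collision term (\ref{relax}), mixed with $N$ lighter sterile flavours. The ratios $m_j=\Delta m_j^2/\Delta m_1^2$ are positive and are taken to be distinct. With the usual matter potential \cite{NR}, the non-zero entries of the Hamiltonian are
\begin{equation}
H_{\alpha\alpha}=V-\chi\Gamma,\qquad H_{jj}=-\omega_j,\qquad
H_{j\alpha}=H_{\alpha j}=h_j\equiv\theta_j\omega_j ,
\end{equation}
where $\omega_j=|\Delta m_j^2|/2p$ and $V=2\sqrt2G_Fn_\gamma L$. For antineutrinos $V\to-V$. The finite temperature potential and $\Gamma$ both scale as $pT^4$, so their ratio $\chi>0$ is a constant. I omit the small baryonic potential and supply the seed as an initial value of $L$.

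Define $T_f\simeq0.5\,(|\Delta m_1^2|/{\rm eV}^2)^{1/4}$ MeV by $|\Delta m_1^2|/2T_f=2\sqrt2G_Fn_\gamma(T_f)$. Put $a=T_f/T$, and let a prime denote $d/ds$ with $s=\ln a$. In units of the expansion rate,
\begin{equation}
\omega_j=\Omega\frac{m_ja^3}{x},\qquad V=\Omega\frac La,\qquad
\Gamma=\Omega\frac{\epsilon x}{a^3},\qquad \theta_j^2\Omega=\kappa_j\gamma .
\end{equation}
Here $\Omega\sim G_FM_{\rm Pl}T_f$ is large, $\epsilon\sim G_FT_f^2$ measures the collisional width of the resonances, and $\gamma$ measures their adiabaticity. The $\kappa_j$ are fixed positive numbers. I take the limits in the order
\begin{equation}
\Omega\to\infty,\qquad\text{then }\epsilon\to0,\qquad\text{then }\gamma\to\infty .
\label{limits}
\end{equation}

The first limit gives the static approximation of Refs.~\cite{FV1,BVW}, extended to $N$ flavours. In terms of $A=L/a^4$ and $b=\epsilon/a^6$, the sterile occupation numbers obey
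\begin{gather}
\sigma_j'=R_j[f(x-\xi)-\sigma_j],\qquad
\bar\sigma_j'=\bar R_j[f(x+\xi)-\bar\sigma_j],\nonumber\\
L=\ell(\xi)=L_i+\sum_j\av{\bar\sigma_j-\sigma_j},
\label{static}
\end{gather}
where $L_i$ is the seed and
\begin{equation}
R_j,\bar R_j=\frac{\kappa_j\gamma a^3bx}{D_j^\pm},\qquad
D_j^\pm=\Big(1\pm\frac{Ax}{m_j}-\frac{\chi bx^2}{m_j}\Big)^2+\frac{b^2x^4}{4m_j^2}.
\label{rates}
\end{equation}

To see this, work on a bounded range of $s$. Equation (\ref{Phi}) and its conjugate, with $\eta=X/2$, show that the population above $x=X$ is exponentially small in $X$, uniformly in $\Omega$. So $\xi_\alpha$ is bounded, and by Eq.~(\ref{relax}) both density matrices stay below a fixed Fermi-Dirac distribution.

Write $r=\rho_{\alpha\alpha}$. The free energy $\av{\tr[x\rho+\rho\ln\rho+(1-\rho)\ln(1-\rho)]}$, plus its antineutrino counterpart, is bounded below. Its derivative is at most $-4\av{\Gamma[r-f(x-\xi_\alpha)]^2}$ plus the corresponding antineutrino term. Here I have used lepton number conservation and the fact that $\ln[q/(1-q)]$ has slope at least $4$. Since $\Gamma\propto\Omega$, both $r-f(x-\xi_\alpha)$ and $L-\ell(\xi_\alpha)$ tend to zero in the mean.

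The remaining entries, $u_j=\rho_{j\alpha}$ and $S_{jk}=\rho_{jk}$, satisfy
\begin{align}
u_j'&=-(\Gamma/2-i\lambda_j)u_j-i\Big(rh_j-\sum_kS_{jk}h_k\Big),\nonumber\\
S_{jk}'&=i(\omega_j-\omega_k)S_{jk}-i(h_ju_k^*-u_jh_k),
\end{align}
with $\lambda_j=\omega_j+V-\chi\Gamma$. At fixed $x$ the first equation gives $u_j=O(\Omega^{-1/2})$. Then $S_{jk}$, with its free phase removed, has a bounded derivative. Hence $L$ is equicontinuous, and it converges uniformly along subsequences.

Now integrate the equation for $u_j$, whose memory time is $O(1/\Omega)$, and insert the result in $S_{jj}'$. The terms with $k\ne j$ carry phases that rotate at a rate of order $\Omega$, so their integrals vanish in the limit. The others give $h_j^2\Gamma\,[f(x-\xi)-S_{jj}]/(\lambda_j^2+\Gamma^2/4)$. Every limit point therefore solves Eqs.~(\ref{static}) and (\ref{rates}).

The evolution is started at a fixed value $b=b_i$. Since $b\propto T^6/|\Delta m^2_1|$, this is a fixed fraction of the critical temperature $T_c$. I require
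\begin{equation}
\sum_j\av{(\bar R_j-R_j)f}>0\qquad\text{for all }A>0,\ 0<b\le b_i .
\label{unstable}
\end{equation}
For $A\to0$ this is the familiar instability condition $T<T_c$.

Equation (\ref{unstable}) always holds if $b_i$ is small enough. Treat each $j$ separately and scale $m_j$ to one. Then $\bar R-R\propto Ax^2(1-\chi bx^2)/(D^+D^-)$, and $D^\pm$ lies between constant multiples of $(1\pm Ax)^2+b^2x^4$. The range $1<x<2$ contributes at least a constant times $A/(1+A)^4$. The integrand is negative only for $x>(\chi b)^{-1/2}$, where $D^\pm$ exceeds a constant times $(1+A)^2$. The negative part is thus at most $A/(1+A)^4$ times a thermal tail that vanishes as $b\to0$.

\medskip
\noindent\textbf{Theorem 2.} \textit{Assume Eq.~(\ref{unstable}). Start at $b=b_i$ with empty sterile states and a thermal active flavour carrying the seed $L_i=A_ia_i^4\propto\epsilon^{2/3}$, where $A_i>0$ is fixed and arbitrarily small. In the limit (\ref{limits}), $L(a)$ tends for every $a>0$ to the curve given parametrically by}
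\begin{equation}
\frac{dL}{dy}=\frac1{4\zeta(3)}\sum_{j=1}^Nx_j^3f(x_j+\xi),\qquad
x_j=m_je^y,\qquad a^4=Le^y,
\label{curve}
\end{equation}
\textit{with $L=\ell(\xi)$ and $L\to0$ as $y\to-\infty$. Whatever the mass ratios, the final value $L_f=\ell(\xi_f)$ on this curve obeys}
\begin{equation}
\tfrac92\zeta(3)N\le e^{\xi_f}\big(3\xi_f^2-6\xi_f+6+\pi^2\big)-6-\pi^2\le6N .
\label{final}
\end{equation}

\medskip
A negative seed gives the opposite sign. For $N=1$, Eq.~(\ref{curve}) is the equation that Ref.~\cite{FV2} obtained by assuming complete conversion.

Some estimates are needed first. While $L>0$, Eq.~(\ref{static}) gives $\bar\sigma_j\le f(x)$, so $L$ and $\xi$ are bounded. Set $y=-\ln A$, so that
\begin{equation}
y'=4-L'/L .
\end{equation}
Label a sterile antineutrino mode $(j,x)$ by $z=\ln(x/m_j)$. Once $b$ is small, the mode is resonant near $y=z$. Call $E=\int\bar R_j\,ds$ its \emph{exposure}. From Eq.~(\ref{static}),
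\begin{equation}
(1-e^{-E})f(x+\xi_{\max})\le\bar\sigma_j\le Ef(x).
\label{fill}
\end{equation}

Fix a large number $K>A_i$ and a final value $y_1$ of $y$. Below, $c$ and $C$ are positive constants that may depend on these but not on $\epsilon$ or on $\gamma\ge1$. Until the last step, $o(1)$ refers to $\epsilon\to0$. With $g=bx^2$, Eq.~(\ref{rates}) gives
\begin{equation}
R_j\le C\gamma a^3bx,\qquad
\bar R_j\asymp\frac{\gamma a^3bx}{(1-e^{z-y})^2+g^2},
\end{equation}
where $\asymp$ means equality up to bounded factors. Four facts follow.

(i) The sterile neutrinos stay negligible: $\av{\sigma_j}\le C\gamma\epsilon^{1/2}$.

(ii) Integration over the Lorentzian peak gives $\av{\bar R_jf}\le C\gamma a^3$. For $A_i\le A\le K$ it also gives $\av{\bar R_jf}\ge c\gamma a^3$.

(iii) Put $w=\epsilon^{1/4}$, and call a mode \emph{off resonance} if $|z-y|\ge w$. For $y\le y_1$ such a mode has $\bar R_j\le C\gamma\epsilon/(a^3w^2)$. Its total off-resonance exposure after $a=\epsilon^{1/8}$ is $o(1)$.

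(iv) Suppose that $g\le1$ and that $y$ rises from $z-g$ to $z$ within a unit of $s$, with $y'\le5$ in that range. This takes a time of at least $g/5$, so mode $z$ receives an exposure of at least $c\gamma a^3/x$.

The \emph{explosive phase} occupies $a\le\epsilon^{1/8}$. Choose a small $\delta>0$. Modes with $x\ge\delta$ have $\bar R_j\le C\gamma a^9/(\epsilon\delta^3)$, so their exposure in this phase is $o(1)$. For $A\le K$, the modes with $x<\delta$ contribute at most $C\delta^4\gamma a^3$ to $\av{\bar R_j\bar\sigma_j}$.

For $A_i\le A\le K$, the left side of Eq.~(\ref{unstable}) is at least $c\gamma a^3$. This follows from (ii) and the bound on $R_j$ when $b$ is small, and from continuity and compactness otherwise. In this range $\xi=o(1)$, so for small enough $\delta$
\begin{equation}
L'\ge c\gamma a^3,\qquad A'\ge c\gamma/a-4K .
\end{equation}
The last expression diverges as $\epsilon\to0$. Hence $A$ rises to $K$ and does not fall below it again during this phase.

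The \emph{intermediate phase} lasts until $y$ next reaches $y_0=1-\ln K$, at $a=a_0$. This must happen because $L$ is bounded. I claim that, for large $\gamma$,
\begin{equation}
\gamma a_0^3\ge c .
\label{a0}
\end{equation}
Suppose instead that $\gamma a_0^3$ is small. Since $\bar\sigma_j-f(x+\xi)\le\xi f(x)$, we have $L'\ge-C\gamma a^3(L+b)$. Also $a^3b/L\le C\epsilon/a^7=o(1)$. Therefore $y'\le5$ throughout the phase.

Divide the phase into unit intervals of $s$, counting back from its end. In an interval where the scale factor is of order $a$, let $I$ be the range of values in $[y_0-1,y_0]$ that $y$ reaches for the first time in this phase. By (iv) and Eq.~(\ref{fill}), the modes in $I$ have $\bar\sigma_j\ge c\gamma a^3$ when $y$ arrives at the top of $I$, except for an end piece of length $g\le Ca^2$. At that moment $L\le Ka^4$, so (i) and Eq.~(\ref{static}) give $\sum_j\av{\bar\sigma_j}\le C\gamma a^4$. It follows that $|I|\le Ca$. The ranges $I$ cover $[y_0-1,y_0]$, and summing the geometric series gives $1\le Ca_0$. For large $\gamma$ this contradicts the supposition, which proves Eq.~(\ref{a0}).

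The \emph{sweeping phase} runs from $a_0$ until $y$ reaches $y_1$. At fixed $\gamma$, its duration, $|L'|$ and $1/L$ are all bounded uniformly in $\epsilon$. Let $Y(s)$ be the running maximum of $y$ in this phase, let $s(z)$ be the first time at which $y=z$, and put
\begin{equation}
\Lambda(z)=L(s(z))=e^{4s(z)-z}.
\end{equation}
There are two things to exclude. The resonance might jump over modes without filling them, or it might move back and drain modes already filled.

Call $z\in[y_0+3w,y_1]$ \emph{good} if $s(z)-s(z-3w)\le w^{1/2}$. The integral of $s(z)-s(z-3w)$ over $z$ is $O(w)$, so all $z$ are good apart from a set of measure $O(w^{1/2})$.

Take a good $z$. At time $s(z-3w)$, all modes with labels above $z-2w$ have exposure $o(1)$. From then until $s(z)$, $\xi$ changes by only $o(1)$, so these modes keep $\bar\sigma_j\le[1+o(1)]f(x+\xi)$. Whenever $y\ge z-w$ in this period, every other mode is off resonance. At such times
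\begin{equation}
L'\ge-o(1),\qquad y'\le4+o(1).
\label{speed}
\end{equation}
In particular $s(z)-s(z-w)\ge w/[4+o(1)]$. Integrating over the good $z$ between $z_1+w$ and $z_2$ gives $4[s(z_2)-s(z_1)]\ge z_2-z_1-o(1)$, that is,
\begin{equation}
\Lambda(z_2)\ge\Lambda(z_1)-o(1)\qquad(z_2\ge z_1).
\label{mono}
\end{equation}

Equation (\ref{speed}) also allows (iv) to be used. By Eq.~(\ref{a0}), the good modes in $[y_0,y_0+1]$ receive an exposure of at least $c$. Hence $\Lambda(y_0+1)\ge c$, and $a\ge c$ from then on. Every good mode above $y_0+1$ therefore receives an exposure of at least $c\gamma$ between $s(z-3w)$ and $s(z)$. This excludes jumps.

To exclude retreats, fix a time $s_*$ and a small $d>0$, and define $\eta$ by $\ell(\eta)=\Lambda(Y(s_*))+d$. For $s\le s_*$, let $M(s)$ contain all modes with $z\le y_1+w$, except the good ones above $\max(Y(s),y_0+1)$. Consider
\begin{equation}
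\Psi=[L-\ell(\eta)]_++\sum_j\av{[f(x+\eta)-\bar\sigma_j]_+}_{M(s)},
\end{equation}
where the subscript restricts the integral. At the start of the phase $\Psi\le C_0K^{-3}+o(1)$, with $C_0$ independent of $K$.

While $\xi\le\eta$, none of the deficits $[f(x+\eta)-\bar\sigma_j]_+$ can grow. While $\xi>\eta$, a mode in $M$ that has a deficit only exchanges lepton number between the two terms of $\Psi$, and a mode without a deficit can only lower $L$. A mode outside $M$ can be on resonance only if it is good and $s(z-w)\le s\le s(z)$. At those times $L=\Lambda(z-w)+o(1)$, so $\xi<\eta$ by Eq.~(\ref{mono}).

Apart from $o(1)$, then, $\Psi$ increases only when new modes join $M$. Each of these has just received an exposure of at least $c\gamma$ with $\xi<\eta$, so its deficit is at most $e^{-c\gamma}f(x)$. Letting $d\to0$ gives the upper bound in
\begin{equation}
\Lambda(Y)\,e^{Y-y}\le L\le\Lambda(Y)+C_0\big(K^{-3}+e^{-c\gamma}\big)+o(1).
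\label{squeeze}
\end{equation}
The lower bound is just the statement $s\ge s(Y)$.

Now take any sequence with $K\to\infty$, with $\gamma\to\infty$ sufficiently fast, and with $\epsilon\to0$ faster still. By Eq.~(\ref{mono}) and Helly's selection theorem, $\Lambda$ converges along a subsequence to a non-decreasing function $\Lambda_\infty$. This function is positive, because the good modes already passed are filled as in Eq.~(\ref{fill}). Equation (\ref{squeeze}) then forces $Y-y\to0$ and $L-\Lambda(Y)\to0$.

So a mode $z$ at a continuity point of $\Lambda_\infty$ is on resonance only while $L\to\Lambda_\infty(z)$. Outside a set of modes of vanishing measure, its exposure diverges. It is left with occupation $f(x+\xi(z))$, where $\ell(\xi(z))=\Lambda_\infty(z)$. Modes not yet reached are empty. Lepton number conservation now reads
\begin{equation}
\Lambda_\infty(y)=\sum_j\av{f(x+\xi(z))}_{z<y},
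\end{equation}
which is the integral form of Eq.~(\ref{curve}). Its solution is unique by Gronwall's inequality. Since $Le^y$ increases strictly along it and $y_1$ was arbitrary, $L(a)$ converges for every $a$.

Finally, $e^{-\xi}f(x)\le f(x+\xi)\le e^{-\xi-x}$ for $\xi\ge0$. Multiplying Eq.~(\ref{curve}) by $e^\xi$ and integrating over $y$ gives
\begin{equation}
\frac38N\le\int_0^{\xi_f}e^\xi\,\frac{d\ell}{d\xi}\,d\xi\le\frac N{2\zeta(3)},
\label{int}
\end{equation}
which is Eq.~(\ref{final}). $\square$

\medskip
The following values come from Eqs.~(\ref{final}) and (\ref{UN}), rounded outwards. The ceilings use $\eta=0$, $0$, $0.4$ and $1$ respectively.
\begin{center}
\begin{tabular}{c|cccc}
$N$&1&2&3&6\\ \hline
generated $L_f$&0.29--0.33&0.51--0.55&0.67--0.73&1.04--1.11\\
ceiling&$3/8$&$3/4$&1.06&1.64
\end{tabular}
\end{center}
The first entry is close to the numerical value $0.29$ found for fast repopulation in Ref.~\cite{FV2}. Two sterile flavours generate more than any Hamiltonian can generate with one.

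The two theorems nearly meet for every $N$. Put $\eta=\xi_f$ in Eq.~(\ref{UN}) and use $\av{f(x+\eta)}\le e^{-\eta}/[2\zeta(3)]$. Equation (\ref{int}) shows that $Ne^{-\xi_f}$ is at most $8/3$ times the slope of $\ell$ at $\xi_f$. Since $\ell$ is convex for $\xi\ge0$,
\begin{equation}
\ell(\xi_f)\le U_N\le\ell\Big(\xi_f+\frac4{3\zeta(3)}\Big).
\end{equation}
No oscillation history, however contrived, can raise the equivalent chemical potential more than $1.11$ above the value reached spontaneously. Equation (\ref{final}) gives $\xi_f=\ln N-2\ln\ln N+O(1)$, and Eq.~(\ref{law}) follows. The growth is slow because the supply of active antineutrinos falls as $e^{-\xi}$.

The scope of these results should be kept in mind. Theorem 1 holds for all masses, mixing angles and collision rates. Theorem 2 is a limit theorem with no numerical error estimate. It starts below $T_c$, so it does not determine the sign of the asymmetry. Its order of limits makes the collisional width of a resonance exceed its mixing width. With standard weak rates at MeV temperatures the reverse holds, and there Eq.~(\ref{curve}) rests on the adiabatic MSW argument of Ref.~\cite{FV2}.

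Fast repopulation at $T_f$ also requires $|\Delta m^2|\gtrsim10^3$ eV$^2$ with standard rates \cite{FV2,FV3}. Given present limits on neutrino masses, the enhancement would need masses that were larger in the early universe, or stronger interactions with the plasma. Moreover, the sterile states remove a fraction of roughly $2L/g_*$ of the energy of a plasma with $g_*$ degrees of freedom. Equation (\ref{law}) is a property of the QKEs with a heat bath, and it describes a real plasma only while this fraction is small.

Theorem 1 has two immediate applications. The first is to sterile neutrino production, which a large asymmetry is often invoked to suppress \cite{FTV,FV1}. Generating the asymmetry has an unavoidable cost. Take $\eta=0$, and let $Q$ in Eq.~(\ref{var}) include flavour $\alpha$ and the sterile antineutrinos with $x>X$. Equation (\ref{Phi}) becomes
\begin{equation}
\sum_j\av{\bar\rho_{jj}}_{x>X}\ge L_\alpha-N\av f_{x<X}.
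\end{equation}
Define $X_L$ by $|L_\alpha|=N\av f_{x<X_L}$, and integrate over $0<X<X_L$, using the conjugate inequality if $L_\alpha<0$. The sterile energy density, in units of that of one thermal flavour, then obeys
\begin{equation}
N_s\ge\frac{60N}{7\pi^4}\int_0^{X_L}\frac{x^3\,dx}{e^x+1}
\end{equation}
for every history. For $N=1$, collisionless conversion of all modes below $X_L$ gives equality.

The second application is to primordial Helium. A thermal electron neutrino asymmetry multiplies the equilibrium neutron to proton ratio by $e^{-\xi_e}$. With one sterile flavour, Eq.~(\ref{ceil}) says that the asymmetries of a given sign add up to at most $3/8$ in magnitude, however they are reprocessed among the three active flavours. Hence $|\xi_e|<0.54$ in every such model. If active mixing equalises the three asymmetries, then $|L_e|\le1/8$ and $|\xi_e|<0.19$. These limits on the mechanism need no case-by-case calculation.

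In summary, $3/8$ is the exact capacity of one sterile flavour. When the plasma can refill the active states, additional sterile flavours carry the asymmetry past this value, to a final size fixed within $10\%$ by their number alone. For large $N$ the spontaneous evolution reaches, to leading order, the largest asymmetry that any Hamiltonian can produce.

\end{document}
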